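\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\rwd}{\mathsf{rwd}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cred}{\mathsf{cr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\uend}{u_{\mathrm{end}}}
\newcommand{\MWIS}{\textsf{NormBudgMWIS}}
\newcommand{\GAP}{\textsf{NormBudgMaxGAP}}
\newcommand{\KFL}{\textsf{NormBudg}$k$\textsf{FL}}
\newcommand{\SAP}{\textsf{NormBudgSAP}}
\newcommand{\SFL}{\textsf{NormBudgSepFL}}
\newcommand{\SKnap}{\textsf{SubmodNBKnap}}
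\newcommand{\SGAP}{\textsf{SubmodNBMaxGAP}}
\newcommand{\Gen}{\textsf{SubmodNBFL}}

\title{Optimal and Near-Optimal Approximations for\\ Norm-Budgeted Packing Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A norm-budgeted packing problem asks for a solution of maximum reward whose size vector satisfies a hard budget on a monotone, symmetric norm. Alem\'an Espinosa, Ibrahimpur and Swamy introduced these problems and gave constant-factor approximations for many of them. We improve their guarantees, in several cases to the best possible.

We obtain \emph{PTASes for the norm-budgeted versions of matroid independent set, matroid intersection and $b$-matching}, where the previous factors were $2+\ve$, $3+\ve$ and $3+\ve$. We obtain an \emph{$\bigl(\frac{e}{e-1}+\ve\bigr)$-approximation for generalized assignment, $k$-facility location and submodular knapsack}, where the previous factors were about $4.582$, $4.582$ and $2.582$. This is optimal for the last two problems. We also improve the factors for $k$-set systems and for submodular generalized assignment. The algorithms for one matroid and for $k$-set systems are deterministic, and the others are randomized. None of them violates the budget.

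The main tool is a greedy procedure with a constant number of rounds. Using $O(\log n)$ guessed bits, it finds a fractional solution of high reward whose sizes are dominated by those of an optimal solution, without estimating any of those sizes.
\end{abstract}

\section{Introduction}

Packing problems ask for a most profitable collection of objects that fits within limited resources. Classically the limit is placed on the sum or the maximum of the sizes used. A budget on a monotone, symmetric norm includes both cases, and it can express any number of simultaneous bounds on $\ell_p$ norms and on sums of the largest coordinates. Such norms have been widely studied as objectives since the work of Chakrabarty and Swamy~\cite{CS}.

Alem\'an Espinosa, Ibrahimpur and Swamy~\cite{AIS} began the systematic study of such norms as hard constraints. They gave PTASes for knapsack and for generalized assignment on related machines. For their other problems, they obtained constant factors that are well above what is known for a linear budget. For example, matching with a linear budget has a PTAS~\cite{BBGS}, while their factor for a norm budget is $3+\ve$. This raises the question of whether a general norm makes these problems harder to approximate.

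\subsection{Our contributions}

We show that for several basic problems it does not. The problems are defined in Section~\ref{defs}. Randomized algorithms always return a feasible solution, and their guarantees are in expectation.

\begin{theorem}\label{main}
For every fixed $\ve>0$, the following can be achieved in polynomial time, given only a feasibility oracle for the norm.
\begin{enumerate}[(a),itemsep=0pt]
\item A $(1+\ve)$-approximation for \MWIS{} on a matroid (deterministic), and on the intersection of two matroids or the $b$-matchings of an arbitrary graph (randomized).
\item A deterministic $\bigl(\frac{k}{1-e^{-k}}+\ve\bigr)$-approximation for \MWIS{} on a $k$-set system, for fixed $k$.
\item A randomized $\bigl(\frac{e}{e-1}+\ve\bigr)$-approximation for \GAP, for \KFL, and for \SKnap, the last even with an additional matroid constraint.
\item A randomized $2.135$-approximation for \SGAP{} on unrelated machines.
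\end{enumerate}
\end{theorem}

Table~\ref{tab} compares these bounds with those of~\cite{AIS}, which to our knowledge are the best previously known. We also improve their bounds for the separable problems \SAP{} and \SFL{} (Corollary~\ref{sep} and Remark~\ref{bicrit}). Our proofs use only monotonicity and symmetry, so the budget function need not be a norm.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}\hline
\textbf{Problem}&\textbf{Factor in \cite{AIS}}&\textbf{This paper}&\textbf{Lower bound}\\\hline
\MWIS, one matroid&$2+\ve$&PTAS&no FPTAS \cite{DKS}\\
Two matroids; $b$-matching&$3+\ve$&PTAS$^*$&NP-hard\\
\MWIS, $k$-set system&$(k+1)(1+\ve)$&$\frac{k}{1-e^{-k}}+\ve$&$k$ \cite{FHK}\\
\KFL&$4.582+\ve$&$\frac{e}{e-1}+\ve$\,$^*$&$\frac{e}{e-1}$ \cite{Feige}\\
\GAP&$4.582+\ve$&$\frac{e}{e-1}+\ve$\,$^*$&APX-hard \cite{CK}\\
\SKnap&$2.582+\ve$&$\frac{e}{e-1}+\ve$\,$^*$&$\frac{e}{e-1}$ \cite{Feige}\\
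\SGAP&$12.91+\ve$ (related)&$2.135^*$ (unrelated)&$\frac{e}{e-1}$ \cite{Feige}\\\hline
\end{tabular}
\caption{A star marks a randomized algorithm. The bounds from \cite{DKS,FHK} are in the independence-oracle model. The three problems with lower bound $\frac{e}{e-1}\approx1.582$ contain maximum $k$-coverage.}\label{tab}
\end{table}

Some gaps remain. We do not claim optimality for the two assignment problems, and for $k$-set systems the additive gap to the lower bound drops from $1$ to $k/(e^k-1)$. The exponents in our running times depend on $\ve$, very steeply so for $b$-matching.

\subsubsection*{Technical challenges and overview}

Overestimating sizes even slightly can violate the budget, so we look for a solution whose sorted sizes are coordinate-wise at most those of an optimum. By standard grouping, a near-optimal solution is described by $O(\log n)$ \emph{types}, each with a reward, a count and a size threshold. The rewards and counts can be guessed in polynomial time. Guessing all the thresholds takes superpolynomial time.

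Always choosing the smallest suitable element removes the need to know the thresholds. But a small element chosen for one type may block the elements needed by another type, and this causes a constant-factor loss.

We overcome this by filling every type many times. In each of a constant number of rounds we fill all types afresh, and we allow the accumulated elements to occupy one more independent set. A smoothed matroid-union rank function measures how much room is left for each element. We guess how much room the optimum's elements of a type have, and choose the smallest element with at least that much room. This takes a constant number of bits per type and round. A potential argument shows that the average over the rounds is almost in the matroid polytope (Section~\ref{core}).

The procedure can handle several matroids, which leads to the PTASes (Section~\ref{mwis}). It also tolerates values that decrease during its execution, so it can serve as one step of a continuous-greedy algorithm that has only a constant number of steps (Section~\ref{submod}).

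\subsection*{Related work}

The closest work is~\cite{AIS}. From it we take the goal of dominating the optimum's sorted sizes, the smallest-size rule, and the idea of guessing marginal values that are defined by the algorithm's own run. Lemma~\ref{types} is a version of their preprocessing, which builds on~\cite{CK,VL}. Enumerating the largest items and dropping a block of little value, as in Lemma~\ref{round}, also appears in their algorithm for \SKnap.

For a constant number of \emph{linear} budgets, Chekuri, Vondr\'ak and Zenklusen obtained randomized PTASes for matching and matroid intersection~\cite{CVZ11}, and the factor $\frac{e}{e-1}+\ve$ for submodular maximization over a matroid~\cite{CVZ09}. We use their rounding theorems. See~\cite{DSS} for recent work on one linear budget. For generalized assignment with fixed capacities, the factor $\frac{e}{e-1}+\ve$ is due to Fleischer et al.~\cite{FGMS}. Feige and Vondr\'ak~\cite{FV} improved it by a small constant, which we do not recover for general norms.

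Continuous greedy and its use with configurations are due to Calinescu et al.~\cite{CCPV}. Badanidiyuru and Vondr\'ak~\cite{BV} take large steps by updating marginal values within a step. Our main procedure is similar in spirit to constant-round auction algorithms~\cite{ALT,BT}. The exponential priorities in Section~\ref{ksys} are modeled on those of Mehta et al.~\cite{MSVV}.

\section{Preliminaries and notation}\label{prelim}

We assume that $\OPT>0$, that the input is rational, and that $1/\ve\ge10$ is an integer. The notation $O(\ve)$ hides absolute constants, which are removed by rescaling $\ve$.

To \emph{guess} is to branch over all possibilities. Each algorithm has polynomially many branches and returns the best feasible solution found on any of them, or the empty solution if there is none. It therefore suffices to analyze one \emph{correct} branch.

\subsection{Problem definitions}\label{defs}

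Every problem has a budget $B$ and a monotone, symmetric norm $f$, accessed by testing whether $f(v)\le B$. Independence systems and submodular functions are given by independence and value oracles. We normalize submodular functions to vanish on $\emptyset$.

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item In \MWIS{} we have an independence system on a set $E$, with sizes $w_e\ge0$ and rewards $\rwd_e\ge0$. We seek a maximum-reward independent set $T$ with $f\bigl((w_e\mathbf 1_{e\in T})_{e\in E}\bigr)\le B$. In a \emph{$k$-set system}, any two maximal independent subsets of a set differ in cardinality by a factor of at most $k$. A \emph{$b$-matching} is a set of edges with at most $b_v$ edges at each vertex $v$. In \SKnap, all sets are independent and the reward is monotone submodular.

\item In \SFL, assigning client $j$ to facility $i$ earns $\rwd_{ij}\ge0$ and adds $w_{ij}\ge0$ to the load of $i$. Each client is assigned at most once, at most $k$ facilities are used, and the clients of facility $i$ must be independent in a given system $\mathcal S_i$. The budget applies to the load vector. \SAP{} omits the bound $k$, \KFL{} omits the systems $\mathcal S_i$, and \GAP{} omits both. \SGAP{} is \GAP{} with a monotone submodular reward on the set of assigned clients (jobs).
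\end{itemize}

\subsection{Domination, types and rounding}

We use a common language for these problems. There is a set $E$ of $n$ elements. Each element \emph{owns} finitely many \emph{configurations}, and each configuration $C$ has a size $w(C)\ge0$. In \MWIS, an element is its own only configuration. For a facility, the configurations will be its possible sets of clients. A \emph{selection} is a set of configurations with distinct owners. We write $O^*$ for a fixed optimal selection.

We identify sets and multisets with their multiplicity vectors. For a vector $x\ge0$ on configurations, put
\[
N_\theta(x)=\sum_{C:\,w(C)\ge\theta}x_C,
\]
and write $x\preceq y$ if $N_\theta(x)\le N_\theta(y)$ for all $\theta\ge0$. If a selection $T$ satisfies $T\preceq O^*$, then its sorted size vector is coordinate-wise at most that of $O^*$, so \emph{$T$ respects the budget}.

A constant number of configurations will need individual treatment.

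\begin{definition}
Let $O$ be a selection and $G\subseteq O$. The owners of the members of $G$ are \emph{pinned}. A vector $x\ge0$ is \emph{$(O,G)$-safe} if
\begin{enumerate}[(i),nosep]
\item each configuration in $\supp(x)$ with a pinned owner has size at most that of the member of $G$ with the same owner; and
\item the restriction of $x$ to configurations with unpinned owners is $\preceq O\setminus G$.
\end{enumerate}
\end{definition}

Safety is preserved by convex combinations and by decreasing coordinates. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Types]\label{types}
Let $O$ be an unknown selection with unknown numbers $r_o\ge0$ for $o\in O$. Let $G\subseteq O$ have at most $K$ members, where $K$ is a constant. Suppose we know the pinned elements and a number $\Gamma$ with $0<r(O)\le\Gamma\le2r(O)$.

Among polynomially many possibilities, we can guess a list of $O(K+\ve^{-2}\log(n/\ve))$ \emph{types} $q$, each with a \emph{weight} $r_q$ and a \emph{count} $n_q\in\{1,\dots,n\}$, for which there are disjoint sets $O_q\subseteq O$ with $|O_q|=n_q$ and the following properties. Here $t_q$ is the (unknown) largest size in $O_q$.
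\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item $r_o\ge r_q$ for $o\in O_q$, and $W:=\sum_qn_qr_q\ge(1-6\ve)r(O)$.
\item Each type is designated \emph{pinned}, in which case $O_q$ is one member of $G$ with known owner, or \emph{unpinned}, in which case $O_q\subseteq O\setminus G$. Any multiset formed by taking, for each unpinned $q$, at most $n_q$ configurations of size at most $t_q$ is $\preceq O\setminus G$.
\item Each weight is of the form $\Gamma(1+\ve)^{-j}$ with $j$ an integer, is at least $\ve\Gamma/(2n)$, and is shared by at most $2/\ve$ unpinned types.
\end{enumerate}
\end{lemma}

\begin{lemma}[Rounding safe vectors]\label{round}
For all $\eta,\xi>0$ there is a constant $K=K(\ve,\eta,\xi)$ such that the following holds. For any monotone submodular function $g$ on configurations, there are $G\subseteq O\subseteq O^*$ with $|G|\le K$ and $g(O)\ge(1-\ve)g(O^*)$ that have this property. If $x$ is $(O,G)$-safe, and $T\subseteq\supp(x)$ is a random selection with
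\begin{equation}\label{tail}
\Pr\bigl[|T\cap F|\ge\mu\bigr]\le e^{-\eta\mu}\qquad\text{for all sets $F$ and all }\mu\ge x(F),
\end{equation}
then $\Pr[T\preceq O^*]\ge1-\xi$.
\end{lemma}

Let $\hat g(y)$ be the expected value of $g$ on a set that contains each $e$ independently with probability $y_e$. For submodular $g$, the function $\hat g$ is concave along nonnegative directions~\cite{CCPV}.

\begin{theorem}[Chekuri, Vondr\'ak and Zenklusen]\label{cvz}
\leavevmode
\begin{enumerate}[(a),nosep]
\item \cite{CVZ09} Given $y$ in a matroid polytope, one can sample in polynomial time an independent set $T$ with $\Pr[e\in T]=y_e$ for all $e$, and $\Ex g(T)\ge\hat g(y)$ for every monotone submodular $g$.
\item \cite{CVZ11} Fix $\gamma\in(0,1/2)$. Given $y$ in the matching polytope of a graph, or in a matroid-intersection polytope, one can sample in polynomial time a matching, respectively a common independent set, $T$ with $\Pr[e\in T]=(1-\gamma)y_e$ for all $e$.
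\end{enumerate}
In both cases $\Pr[|T\cap F|\ge(1+\ve)\mu]\le e^{-\eta'\mu}$ for all $F$ and $\mu\ge y(F)$. Here $\eta'>0$ depends only on $\ve$ and, in (b), on $\gamma$.
\end{theorem}

Thus rounding $y=x/(1+\ve)$ gives \eqref{tail} with $\eta=\eta'/2$. We also use the standard facts that a union of matroids is a matroid with an efficient independence test, that weighted matroid rank functions are monotone submodular, and that the intersection of two matroid polytopes is integral and can be optimized over efficiently~\cite{Sch}.

\section{Finding a safe fractional solution}\label{core}

A \emph{$d$-matchoid} is a list of matroids $\mathcal M_i$ on sets $E_i\subseteq E$, such that each element lies in at least one and at most $d$ of the $E_i$. A collection of configurations is \emph{$\mathcal M_i$-independent} if its owners are distinct and form an independent set of $\mathcal M_i$. A selection is \emph{independent} if, for every $i$, its part owned by $E_i$ is $\mathcal M_i$-independent.

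Our procedure builds a set $Z$ by inserting \emph{copies} of configurations one at a time. A configuration may be copied repeatedly. Each copy has a nonnegative \emph{credit}, and $\cred(Z)$ is the total credit of $Z$. Each configuration has a current \emph{value} $u(C)\ge0$. Values may decrease arbitrarily after each insertion, but never increase. We write $\uend$ for the values when the procedure ends.

Configurations are accessed through a \emph{$\rho$-oracle}, where $\rho\ge1$. Given $e\in E$ and $v\ge0$, it either fails or returns a configuration $C$ owned by $e$ with $u(C)\ge v$. Whenever $e$ owns a configuration $C'$ with $u(C')\ge\rho v$, it must succeed with $w(C)\le w(C')$.

\begin{theorem}\label{frac}
For every constant $d$ there is an integer $c=c(d,\ve)$, not depending on $K$, such that the following holds. Let $O$ be independent in a $d$-matchoid, and let $G,r,\Gamma$ be as in Lemma~\ref{types}. Given a $\rho$-oracle, a polynomial-time procedure with polynomially many branches computes sets of copies $Y\subseteq Z$. On every branch:
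\begin{enumerate}[(a),nosep]
\item for each $i$, the copies in $Y$ owned by $E_i$ can be partitioned into $c$ sets that are $\mathcal M_i$-independent;
\item each copy is an oracle answer whose credit is the queried $v$, and every nonzero queried $v$ is at least $\ve\Gamma/(2cn)$.
\end{enumerate}
On some branch, moreover:
\begin{enumerate}[(a),nosep,start=3]
\item $Y/c$ is $(O,G)$-safe;
\item $\cred(Z)/c\ge\sum_{o\in O}\min\{\uend(o)/\rho,\,r_o\}-8\ve r(O)$;
\item $\cred(Z\setminus Y)/c\le3\ve r(O)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{additive}
Suppose each element is its own only configuration. Let $O$ be an unknown independent set of a $d$-matchoid with $\rwd(O)>0$, and let $G\subseteq O$ be a known set of constant size. On each of polynomially many branches we can compute a vector $x$ that satisfies the constraints of all the matroid polytopes and whose entries are multiples of $1/c(d,\ve)$. On some branch, $x$ is $(O,G)$-safe and $\rwd(x):=\sum_e\rwd_ex_e\ge(1-11\ve)\rwd(O)$.
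\end{corollary}

\begin{proof}
Take $u=r=\rwd$ and $\rho=1$. The oracle returns $e$ if $\rwd_e\ge v$. Guess $\Gamma$ among the numbers $2^j\rwd_e$ with $e\in E$ and $0\le j\le\lceil\log_2n\rceil$. Put $x=Y/c$, and note that $\rwd(x)\ge\cred(Y)/c$.
\end{proof}

\subsection*{Proof of Theorem~\ref{frac}}

By adding rank-one matroids on singletons, we may assume that each element lies in exactly $d$ sets $E_i$. Put
\[
p=\frac{2d+3}{\ve^2},\qquad \tau=\frac{p+1}{\ve},\qquad c=\tau+p+1=(1+\ve)\tau .
\]
Guess the types of Lemma~\ref{types}. A copy inserted for type $q$ has \emph{weight} $r_q$, whatever its configuration is. Let $\wt(Z)$ denote total weight.

For an integer $j\ge1$, let $\rk_i(Z,j)$ be the maximum weight of a union of $j$ subsets of $Z$ that are $\mathcal M_i$-independent. Define
\[
\rk(Z,j)=\sum_i\rk_i(Z,j),\qquad H(Z,j)=\frac1p\sum_{l=0}^{p-1}\rk(Z,j+l).
\]
Making copies with the same owner parallel turns $\mathcal M_i$ into a matroid on copies, and $\rk_i(\cdot,j)$ is the weighted rank function of its $j$-fold union. Hence $\rk$ and $H$ are efficiently computable, monotone submodular in $Z$, and non-decreasing in $j$. Adding a copy increases either function by at most $d$ times its weight.

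Let $\Pi$ be the set of \emph{labels} $(a,b)$, where $a\in[0,1]$ and $b\in[0,d]$ are multiples of $1/p$. Give type $q$ a list of $n_q$ \emph{slots}. Divide the slots into $p|\Pi|$ \emph{chunks} of $\lfloor n_q/(p|\Pi|)\rfloor$ slots each, and fewer than $p|\Pi|$ chunks of one slot each. Empty chunks are ignored. The elements \emph{eligible} for $q$ are the owner of $O_q$ if $q$ is pinned, and all unpinned elements otherwise.

\paragraph{The algorithm.}
Start with $Z=\emptyset$ and perform rounds $s=1,\dots,\tau$. During round $s$, let $h(e,q)$ be the increase in $H(Z,s+1)$ that would result from adding a copy of weight $r_q$ owned by $e$ to the current $Z$. In each round, process each chunk of each type $q$ in turn as follows.
\begin{enumerate}[itemsep=0pt]
\item Guess a label $(a,b)$, and guess whether to mark the chunk \emph{good} or \emph{bad} in this round.
\item For each slot of the chunk, query the oracle with $(e,ar_q)$ for every eligible $e$ that currently has $h(e,q)\ge br_q$. If some query succeeds, insert a copy of a smallest-size answer, with weight $r_q$ and credit $ar_q$.
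\end{enumerate}
After the last round, compute for each $i$ a set $Y_i\subseteq Z$ attaining $\rk_i(Z,c)$. Let $Y$ consist of the copies from good chunks that lie in $Y_i$ for every $i$ such that $E_i$ contains their owner.

\paragraph{Analysis.}
Over all rounds there are $O(\log n)$ chunks, each with a constant number of possible guesses. So the number of branches is polynomial. Parts (a) and (b) follow from the construction, (T3), and $p\le c$.

We now specify the correct branch. For a configuration $o$, write $h(o,q)$ for the value of $h$ at its owner. A label $(a,b)$ is currently \emph{valid} for $q$ if some $o\in O_q$ satisfies
\[
u(o)\ge\rho ar_q\qquad\text{and}\qquad h(o,q)\ge br_q .
\]
The label $(0,0)$ is always valid. At the start of each chunk, choose a valid label that maximizes $\ve a+b$. Mark the chunk good if this label is valid just before each of its slots is processed. The marks do not affect the insertions, so this defines a branch.

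\begin{lemma}\label{chunks}
Each slot of a good chunk of type $q$ receives a copy of size at most $t_q$. In each round, at most $n_q/p$ slots of type $q$ lie in bad chunks.
\end{lemma}

\begin{proof}
If $o$ witnesses validity, then its owner is queried, and the answer has size at most $w(o)\le t_q$. This proves the first statement.

Within a round, $u$ and $h$ never increase, so a label that becomes invalid stays invalid. The label of a bad chunk is valid at its start and invalid at its end. Hence the bad chunks of type $q$ in one round have distinct labels, and there are at most $|\Pi|$ of them. One-slot chunks are good, so each bad chunk has at most $n_q/(p|\Pi|)$ slots.
\end{proof}

By Lemma~\ref{chunks} and (T2), the copies from the good chunks of one round form an $(O,G)$-safe multiset. Since $\tau\le c$, part (c) follows.

Let $Z_s$ be the set $Z$ after round $s$, and note that $\wt(Z_s)\le sW$. Let $h_s$ be the function $h$ at the end of round $s$. The next lemma says that either the optimum still has room, or $H$ gains from the independent set added in the next round. This is where the averaging in $H$ is needed.

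\begin{lemma}\label{room}
For every round $s$,
\[
\sum_q\sum_{o\in O_q}h_s(o,q)\ \ge\ dW-\frac{dW}{p}-\bigl[H(Z_s,s+2)-H(Z_s,s+1)\bigr].
\]
\end{lemma}

\begin{proof}
Let $O'$ contain a new copy of weight $r_q$ of each $o\in O_q$, for all $q$. In each matroid, the relevant part of $O'$ can be used as one additional independent set. So $\rk(Z_s\cup O',j+1)\ge\rk(Z_s,j)+dW$ for all $j$. By submodularity, the left side in the lemma is at least
\[
H(Z_s\cup O',s+1)-H(Z_s,s+1)\ \ge\ dW-\bigl[H(Z_s,s+1)-H(Z_s,s)\bigr].
\]
Write $R_j=\rk(Z_s,j)$, so that $H(Z_s,j+1)-H(Z_s,j)=(R_{j+p}-R_j)/p$. Dropping the lightest of $s+1$ disjoint independent sets in each matroid shows that $R_{s+1}\le(1+1/s)R_s$. Also $R_s\le dsW$. Hence the bracket just displayed exceeds the bracket in the lemma by
\[
\frac{(R_{s+p}-R_s)-(R_{s+p+1}-R_{s+1})}{p}\le\frac{R_{s+1}-R_s}{p}\le\frac{R_s}{sp}\le\frac{dW}{p}.\qedhere
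\]
\end{proof}

Define
\[
U=\sum_q\sum_{o\in O_q}\min\{\uend(o)/\rho,\,r_q\},\qquad \ell_s=dsW-H(Z_s,s+2).
\]
Then $\ell_0=0$, and $\ell_s\ge0$ for all $s$.

\begin{lemma}\label{progress}
For every round $s$, we have $\ve\,\cred(Z_s\setminus Z_{s-1})-(\ell_s-\ell_{s-1})\ge\ve U-\ve^2W$.
\end{lemma}

\begin{proof}
For $o\in O_q$, let $\sigma(o)=\ve\min\{\uend(o)/\rho,r_q\}+h_s(o,q)$, so that $0\le\sigma(o)\le(d+1)r_q$. Let $\sigma_q$ be the average of $\sigma$ over $O_q$.

Consider the start of a chunk of type $q$ in round $s$. For any $o\in O_q$, rounding $\min\{u(o)/(\rho r_q),1\}$ and $h(o,q)/r_q$ down to multiples of $1/p$ gives a valid label. At this time $u\ge\uend$ and $h\ge h_s$. So the chosen label satisfies $(\ve a+b)r_q\ge\sigma_q-2r_q/p$.

Each slot of a good chunk adds credit $ar_q$ and increases $H(\cdot,s+1)$ by at least $br_q$. Other slots decrease neither quantity. By Lemma~\ref{chunks},
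\begin{align*}
\ve\,\cred(Z_s\setminus Z_{s-1})+H(Z_s,s+1)-H(Z_{s-1},s+1)
&\ge\sum_q\Bigl[\bigl(1-\tfrac1p\bigr)n_q\sigma_q-\tfrac2pn_qr_q\Bigr]\\
&\ge\ve U+\sum_q\sum_{o\in O_q}h_s(o,q)-\frac{(d+3)W}{p}.
\end{align*}
Applying Lemma~\ref{room} and $(2d+3)/p=\ve^2$ gives
\[
\ve\,\cred(Z_s\setminus Z_{s-1})+H(Z_s,s+2)-H(Z_{s-1},s+1)\ge\ve U+dW-\ve^2W,
\]
which is the claim.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{frac}]
Summing Lemma~\ref{progress} over the rounds gives
\begin{equation}\label{sum}
\ve\,\cred(Z)-\ell_\tau\ge\ve\tau(U-\ve W).
\end{equation}
Since $\ell_\tau\ge0$ and $U\le W$, we get $\cred(Z)/c\ge(U-\ve W)/(1+\ve)\ge U-2\ve W$. Moreover,
\[
U\ge\sum_{o\in O}\min\{\uend(o)/\rho,r_o\}-\bigl(r(O)-W\bigr).
\]
Part (d) follows from $(1-6\ve)r(O)\le W\le r(O)$.

The credit of a copy is at most its weight, so $\cred(Z)\le\tau W$. Thus \eqref{sum} also gives $\ell_\tau\le2\ve\tau W$. Each owner lies in exactly $d$ sets $E_i$, so the copies that are missing from a relevant $Y_i$ have total weight at most
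\[
d\,\wt(Z)-\rk(Z,c)\le d\tau W-H(Z,\tau+2)=\ell_\tau .
\]
The copies from bad chunks have weight at most $\tau W/p\le\ve\tau W$. Hence $\cred(Z\setminus Y)\le3\ve\tau W$, which proves (e).
\end{proof}

\section{Norm-budgeted maximum-weight independent set}\label{mwis}

This section proves parts (a) and (b) of Theorem~\ref{main}.

\subsection{Matroids and matroid intersection}

\begin{theorem}
\MWIS{} has a deterministic PTAS on a matroid, and a randomized PTAS on the intersection of two matroids.
\end{theorem}

\begin{proof}
For one matroid, obtain $x$ from Corollary~\ref{additive} with $O=O^*$ and $G=\emptyset$. The constraints $N_\theta(T)\le\lceil N_\theta(x)\rceil$, for $\theta\ge0$, define a laminar matroid whose polytope contains $x$. Compute a maximum-reward set $T$ that is independent in this matroid and in the input matroid. By integrality, $\rwd(T)\ge\rwd(x)\ge(1-11\ve)\OPT$. Since $x\preceq O^*$ and each $N_\theta(O^*)$ is an integer, $T\preceq O^*$.

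For two matroids, let $c=c(2,\ve)$, and let $\eta$ be the constant in \eqref{tail} given by Theorem~\ref{cvz}(b) with $\gamma=\ve$. Take $O,G$ from Lemma~\ref{round} with $\xi=\ve/c$. Guess $G$, obtain $x$ from Corollary~\ref{additive}, and round $x/(1+\ve)$ to $T$. Then $\Ex\,\rwd(T)\ge(1-2\ve)\rwd(x)$. We always have $\rwd(T)\le\rwd(\supp(x))\le c\cdot\rwd(x)$, and $T$ violates the budget with probability at most $\xi$. So discarding infeasible outcomes costs at most $\ve\,\rwd(x)$ in expectation. The expected reward is therefore $(1-O(\ve))\OPT$.
\end{proof}

\subsection{Matchings and $b$-matchings}

\begin{theorem}\label{bmatch}
Norm-budgeted $b$-matching has a randomized PTAS on any loopless multigraph $(V,E)$.
\end{theorem}

We may assume $1\le b_v\le|E|$ for all $v$. A \emph{blossom} is a pair $(S,F)$ with $\emptyset\ne S\subseteq V$ and $F\subseteq\delta(S)$. Its \emph{order} is $\beta=b(S)+|F|$. The $b$-matching polytope is described by $0\le x\le1$, the degree constraints $x(\delta(v))\le b_v$, and the inequalities
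\begin{equation}\label{blossom}
x(E[S]\cup F)\le\lfloor\beta/2\rfloor
\end{equation}
for all blossoms~\cite[Chapter 33]{Sch}. The first two families imply $x(E[S]\cup F)\le\beta/2$, so, as is well known, only blossoms of small order matter for approximation. However, an edge can lie in many small blossoms, so we cannot put them all in a $d$-matchoid with constant $d$. We use only those that earlier solutions have exposed.

\paragraph{The algorithm.}
We compute vectors $x^1,\dots,x^{1/\ve}$ in stages, using one pair $G\subseteq O\subseteq O^*$ that is specified below. Let $D_s=\bigcup_{j<s}\supp(x^j)$. A blossom $(S,F)$ is \emph{visible} in stage $s$ if $\beta\le1/\ve$, $F\subseteq D_s$, and the graph $(S,D_s\cap E[S])$ is connected. View the degree constraints, and the inequalities \eqref{blossom} for visible blossoms, as uniform matroids. Obtain $x^s$ by applying Corollary~\ref{additive} to these matroids. Finally, put $x=\ve\sum_sx^s$ and $y=x/(1+\ve)$, and round $y$ as described below.

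\paragraph{Analysis.}
We claim that stage $s$ uses a $d_s$-matchoid, where $d_s$ depends only on $\ve$ and $s$. Suppose this holds for earlier stages, and put $c_j=c(d_j,\ve)$. A vertex with $b_v\le1/\ve$ meets at most $\sum_{j<s}c_j/\ve$ edges of $D_s$. In a visible blossom, $S$ is a connected set of at most $1/\ve$ such vertices, and $F$ consists of edges of $D_s$ incident to $S$. So each vertex belongs to $S$ for only a bounded number of visible blossoms, and these can be listed efficiently. Every edge of $E[S]\cup F$ has an end in $S$, so the claim follows. In particular, the total number of branches is polynomial.

\begin{lemma}
The vector $y$ lies in the $b$-matching polytope.
\end{lemma}

\begin{proof}
It suffices to show that $x(E[S]\cup F)\le\lfloor\beta/2\rfloor+\ve(\beta-1)/2$ for each blossom, as this is at most $(1+\ve)\lfloor\beta/2\rfloor$. Each $x^s$ violates \eqref{blossom} by at most $1/2$. This settles the case $\beta>1/\ve$.

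Let $\beta\le1/\ve$. Call stage $s$ \emph{quiet} if passing from $D_s$ to $D_{s+1}$ changes neither the components of $(S,D_s\cap E[S])$ nor the set $F\cap D_s$. At most $|S|-1+|F|\le\beta-1$ stages are not quiet. So it is enough to show that $x^s$ satisfies \eqref{blossom} in a quiet stage.

Let $S_1,S_2,\dots$ be the vertex sets of the components, and let $F_l=F\cap D_s\cap\delta(S_l)$. The blossoms $(S_l,F_l)$ are visible, and their orders $\beta_l$ sum to at most $\beta$. Since the stage is quiet, every edge of $\supp(x^s)$ in $E[S]\cup F$ lies in some $E[S_l]\cup F_l$. Hence $x^s(E[S]\cup F)\le\sum_l\lfloor\beta_l/2\rfloor\le\lfloor\beta/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bmatch}]
Every nonzero entry of $y$ is at least $y_0=\ve/(2\max_sc_s)$, which depends only on $\ve$. Set $\gamma=\xi=\ve y_0$, take the corresponding $\eta$ from Theorem~\ref{cvz}(b), and take $O,G$ from Lemma~\ref{round}. We guess $G$ at the start. Since $O$ is a $b$-matching, it is independent in every stage. So on the correct branch $x$ is $(O,G)$-safe and $\rwd(y)\ge(1-O(\ve))\OPT$.

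To round $y$, we use the standard reduction to matchings. Replace each vertex $v$ by $b_v$ clones. Replace each edge $e=uv$ of $\supp(y)$ by two adjacent nodes $e_u,e_v$, joined to all clones of $u$ and of $v$, respectively. Any $b$-matching in $\supp(y)$ lifts to a matching that covers all the nodes $e_u,e_v$ and uses the edge $e_ue_v$ exactly when $e$ is not chosen. Write $y$ as a convex combination of $b$-matchings, which takes polynomial time by the ellipsoid method. Lift this combination and round it by Theorem~\ref{cvz}(b).

Let $T$ consist of the edges $e$ for which both $e_u$ and $e_v$ are matched to clones. Then $T$ is a $b$-matching. The node $e_u$ is matched to a clone with probability $(1-\gamma)y_e$, and $e_v$ is unmatched with probability $\gamma$. Thus, for $e\in\supp(y)$,
\[
\Pr[e\in T]\ge(1-\gamma)y_e-\gamma\ge(1-2\ve)y_e .
\]
For any edge set $F$, fix one end $u$ of each $e\in F$. Then $|T\cap F|$ is at most the number of chosen edges between these nodes $e_u$ and clones. Those edges have total fractional value $y(F)$, so \eqref{tail} holds. By Lemma~\ref{round}, $T$ violates the budget with probability at most $\xi$. Since always $\rwd(T)\le\rwd(y)/y_0$, the feasible outcomes contribute expected reward at least $(1-3\ve)\rwd(y)$.
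\end{proof}

\subsection{$k$-set systems}\label{ksys}

General $k$-set systems have no such polyhedral description, so here we use the types directly.

\begin{theorem}
For fixed rational $k\ge1$ and fixed $\ve<1/k$, a deterministic polynomial-time algorithm for \MWIS{} on a $k$-set system obtains reward at least $\bigl(\frac{1-e^{-k}}{k}-8\ve\bigr)\OPT$.
\end{theorem}

Let $p=1/\ve$ and $K=4p^4$. If $|O^*|\le K$, we find $O^*$ by enumeration. Otherwise, guess the set $G$ of the $K$ highest-reward elements of $O^*$, and let $\mu$ be the least reward in $G$. Apply Lemma~\ref{types} with $O=O^*$ and $r=\rwd$, guessing $\Gamma$ as in Corollary~\ref{additive}. From now on $q$ ranges over unpinned types, so $r_q\le\mu$.

Put $m_q=\lfloor n_q/p\rfloor$ and $W'=\sum_qp\,m_qr_q$. By (T3), $\sum_qr_q\le2p\cdot\mu(1+\ve)/\ve\le4p^2\mu$. So rounding the counts down to multiples of $p$ loses at most $4p^3\mu\le\ve\,\rwd(G)$. By (T1),
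\begin{equation}\label{wprime}
\rwd(G)+W'\ge(1-7\ve)\OPT .
\end{equation}
Discard the types with $m_q=0$. Let $\alpha=1-k/p$, and $\psi_j=1-\alpha^{p-j}$ for $j=1,\dots,p$. The $\psi_j$ decrease strictly to $\psi_p=0$. Summing a geometric series gives
\begin{equation}\label{psi}
k\sum_{j=1}^a\psi_j-p\psi_a=ka-p(1-\alpha^p)\le ka-p(1-e^{-k})\qquad(1\le a\le p).
\end{equation}

\paragraph{The algorithm.}
Guess $a_q\in\{1,\dots,p\}$ for each $q$; there are polynomially many choices. Start with $A=G$. Perform the steps $(q,j)$ with $j\le a_q$ in non-increasing order of \emph{priority} $r_q\psi_j$. Step $(q,j)$ repeats the following $m_q$ times: among the elements $e\notin A$ with $\rwd_e\ge r_q$ and $A\cup\{e\}$ independent, add one of smallest size to $A$, if there is one. All ties are broken by a fixed rule. At the end, delete the elements added in the steps $(q,a_q)$, and output the remaining set $T$.

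\paragraph{Analysis.}
A step of type $q$ \emph{succeeds} if it adds $m_q$ elements, all of size at most $t_q$. Consider the run that performs all steps with $j\le p$, except that it abandons each type after its first failed step. Let $a_q$ be the index of the last step performed for $q$. With these guesses, the algorithm reproduces that run. All retained steps succeed, so (T2) gives $T\preceq O^*$, and
\[
\rwd(T)\ge\rwd(G)+\sum_q(a_q-1)m_qr_q .
\]

If a step of type $q$ fails, then at some point during it no element of $O_q\setminus A$ can be added to $A$. This remains true as $A$ grows. For $\theta\in(0,\mu)$, let $A_\theta$ be the set $A$ after all steps of priority above $\theta$, and let $Q_\theta=\{q:r_q\psi_{a_q}>\theta\}$. Each $q\in Q_\theta$ has $a_q<p$, so it has failed by this time. Hence $A_\theta$ is a maximal independent subset of $A_\theta\cup\bigcup_{q\in Q_\theta}O_q$. This set contains the independent set $G\cup\bigcup_{q\in Q_\theta}O_q$. Therefore
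\[
|G|+\sum_{q\in Q_\theta}p\,m_q\ \le\ k|A_\theta|\ \le\ k|G|+k\sum_qm_q\,\bigl|\{j\le a_q:r_q\psi_j>\theta\}\bigr| .
\]
Integrate over $\theta\in(0,\mu)$, and use $\mu|G|\le\rwd(G)$ and \eqref{psi}. We obtain
\begin{align*}
0&\le(k-1)\rwd(G)+\sum_qm_qr_q\Bigl(k\sum_{j\le a_q}\psi_j-p\psi_{a_q}\Bigr)\\
&\le(k-1)\rwd(G)+k\sum_qa_qm_qr_q-(1-e^{-k})W' .
\end{align*}
Since $\sum_qm_qr_q=\ve W'$, it follows that
\[
\rwd(T)\ge\frac{\rwd(G)+(1-e^{-k})W'}{k}-\ve W' .
\]
The theorem now follows from \eqref{wprime} and $W'\le\OPT$.\qed

\section{Assignment, facility location and submodular rewards}\label{submod}

The remaining results follow from one problem, which we call \Gen. We have a matroid $\mathcal M$ on a set $E$ of facilities. A set $\Omega$ of items, with sizes $w_a\ge0$, is partitioned into sets $\Omega_e$ for $e\in E$. Each $\Omega_e$ carries an independence system $\mathcal S_e$. A set $A\subseteq\Omega$ is feasible if
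\[
A\cap\Omega_e\in\mathcal S_e\ \text{ for all }e,\qquad \{e:A\cap\Omega_e\ne\emptyset\}\text{ is independent in }\mathcal M,\qquad f\bigl((w(A\cap\Omega_e))_{e\in E}\bigr)\le B .
\]
The goal is to maximize a monotone submodular function $g(A)$.

In the \emph{single-facility problem}, we are given $e\in E$, a budget $t\ge0$, and sets $A_1,\dots,A_N\subseteq\Omega$. We must maximize $\frac1N\sum_l[g(A_l\cup C)-g(A_l)]$ over $C\in\mathcal S_e$ with $w(C)\le t$.

\begin{theorem}\label{general}
Given a $\rho$-approximation algorithm for the single-facility problem, there is a randomized polynomial-time algorithm for \Gen{} with expected reward at least $(1-e^{-1/\rho}-O(\ve))\OPT$.
\end{theorem}

\begin{corollary}\label{sep}
Suppose additive functions can be maximized over each $\mathcal S_i$, subject to one knapsack constraint, within a constant factor $\rho$. Then \SFL{} and \SAP{} have randomized $\bigl(\frac1{1-e^{-1/\rho}}+\ve\bigr)$-approximations.
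\end{corollary}

\begin{proof}
Let $\Omega_i$ consist of the pairs $(i,j)$, with sizes $w_{ij}$. Let $\mathcal M$ be uniform of rank $k$, and apply the norm to the $k$ largest loads. Put $g(A)=\sum_j\max\{\rwd_{ij}:(i,j)\in A\}$, where an empty maximum is $0$. Every feasible assignment is a feasible set of the same value. Conversely, keeping only the best pair of each client turns a feasible set into a feasible assignment of the same value. Distinct items of $\Omega_i$ involve distinct clients, so the single-facility objective is additive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c) and (d)]
For \GAP{} and \KFL, apply Corollary~\ref{sep} with the FPTAS for knapsack. \SKnap{} with a matroid constraint is the case $|\Omega_e|=1$ of \Gen, for which $\rho=1$.

For \SGAP, use the pairs $(i,j)$ as items, and let $g(A)$ be the reward of the set of jobs occurring in $A$. Keeping one pair per job preserves value and feasibility. The single-facility problem is monotone submodular maximization under a knapsack constraint, for which $\rho=\frac e{e-1}$~\cite{Svi}. Finally, $1/(1-e^{-(1-1/e)})<2.135$.
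\end{proof}

\begin{remark}\label{bicrit}
The bound in~\cite{AIS} for the separable problems is $\gamma(1+\ve)\bigl(\frac e{e-1}\rho+3\bigr)$, given a single-facility $\rho$-approximation that may exceed its budget by a factor $\gamma\ge1$. Corollary~\ref{sep} improves this too. Order an optimal set for budget $t$ by non-increasing value per unit size. Take its shortest prefix of size above $t/\gamma$, or the whole set if there is no such prefix. This has at least a $1/\gamma$ fraction of the value, and it consists of a set of size at most $t/\gamma$ and at most one more client. So the better of the answer for budget $t/\gamma$ and the best feasible single client is a true $\gamma(\rho+1)$-approximation. Since $1/(1-e^{-1/z})<z+1$, our factor is below $\gamma(\rho+1)+1$.
\end{remark}

\subsection*{Proof of Theorem~\ref{general}}

Delete every item that is infeasible on its own, so that $g(\Omega)\le|\Omega|\cdot\OPT$. By a change of units, assume that sizes are integers. The configurations owned by $e$ are the members of $\mathcal S_e$, including its own empty configuration. Extend $g$ to sets of configurations by taking unions; it remains monotone submodular. Let $O^*$ consist of the nonempty configurations of an optimal solution.

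Let $c=c(1,\ve)$, and let $\eta$ be the constant in \eqref{tail} given by Theorem~\ref{cvz}(a). Take $O,G$ from Lemma~\ref{round} with $\xi=\ve^2/c^2$. Write $O=\{o_1,o_2,\dots\}$ and define
\[
r_{o_i}=g(\{o_1,\dots,o_i\})-g(\{o_1,\dots,o_{i-1}\}),\qquad V=r(O)=g(O)\ge(1-\ve)\OPT .
\]
Guess the pinned facilities, and guess $\Gamma$ among the numbers $g(\Omega)/2^j$ with $0\le j\le\log_2(2|\Omega|)$.

Every inserted copy will receive an \emph{activation probability}. Let $X$ be the union of the active copies, when all copies inserted so far are activated independently. The current values are
\[
u(C)=\Ex[g(X\cup C)-g(X)] .
\]
Since $g$ is monotone submodular, they never increase. Put $\rho'=(1+2\ve)\rho$. The following lemma is proved at the end of the section.

\begin{lemma}\label{oracle}
For queries satisfying Theorem~\ref{frac}(b), a $\rho'$-oracle can be implemented in polynomial time with any inverse-polynomial error probability. Along with an answer $C$ to a query $(e,v)$, it returns $\pi\in[0,1]$ with $v\le\pi u(C)\le2v$.
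\end{lemma}

\paragraph{The algorithm.}
Run the procedure of Theorem~\ref{frac} for $\mathcal M$ in $1/\ve$ successive phases. Each phase starts with an empty set $Z$, but $X$ uses the copies from all phases so far. An inserted copy receives activation probability $\ve\pi/c$. Let $Y^j\subseteq Z^j$ be the output of phase $j$, and let $x_C$ be the sum of the activation probabilities of the copies of $C$ in $\bigcup_jY^j$. Round $x/(1+\ve)$ to a selection $T$ by Theorem~\ref{cvz}(a), using the matroid of $\mathcal M$-independent subsets of $\supp(x)$.

\paragraph{Analysis.}
With probability at least $1-\ve$, all oracle calls on all branches are correct. We condition on any such outcome and follow a correct branch in every phase. We have $x\le\ve\sum_jY^j/c$. So, by Theorem~\ref{frac}(a) and (c), $x$ is in the matroid polytope and is $(O,G)$-safe.

\begin{lemma}\label{value}
$\hat g(x)\ge(1-e^{-1/\rho}-O(\ve))V$.
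\end{lemma}

\begin{proof}
Let $\phi_j=\Ex g(X)$ after phase $j$, with $\phi_0=0$. Inserting a copy of $C$ increases $\Ex g(X)$ by exactly $\ve\pi u(C)/c$. Call this the \emph{gain} of the copy. It lies between $\ve/c$ and $2\ve/c$ times its credit.

At the end of phase $j$, the expected marginal value of $o_i$ with respect to $X\cup o_1\cup\dots\cup o_{i-1}$ is at most both $u(o_i)$ and $r_{o_i}$. Summing over $i$ gives $\sum_{o\in O}\min\{u(o),r_o\}\ge V-\phi_j$. As $\rho'\ge1$, Theorem~\ref{frac}(d) yields
\[
\phi_j-\phi_{j-1}\ge\frac\ve c\,\cred(Z^j)\ge\frac{\ve}{\rho'}(V-\phi_j)-8\ve^2V .
\]
By induction, $V-\phi_j\le(1+\ve/\rho')^{-j}V+8j\ve^2V$. So the total gain $\phi_{1/\ve}$ is at least $(1-e^{-1/\rho}-O(\ve))V$.

By Theorem~\ref{frac}(e), the copies outside $\bigcup_jY^j$ have total gain at most $\frac1\ve\cdot2\ve\cdot3\ve V=6\ve V$. Removing them can only increase the gains of the other copies, by submodularity. When only the remaining copies are activated, the configurations appear independently, and $C$ appears with probability at most $x_C$. Monotonicity gives $\hat g(x)\ge\phi_{1/\ve}-6\ve V$.
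\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{general}]
By Theorem~\ref{cvz}(a) and concavity, $\Ex g(T)\ge\hat g(x)/(1+\ve)$. By Lemma~\ref{round}, $T$ is infeasible with probability at most $\xi$. It remains to bound the reward lost in that event.

Each $Y^j$ splits into $c$ independent selections $S$. Since $Y^j/c$ is safe, each of them satisfies
\[
N_\theta(S)\le N_\theta(G)+cN_\theta(O\setminus G)\le cN_\theta(O^*)\qquad\text{for all }\theta .
\]
Deal the members of $S$, in non-increasing order of size, cyclically into $c$ parts. Each part has at most $\lceil N_\theta(S)/c\rceil\le N_\theta(O^*)$ members of size at least $\theta$, so it is feasible. Thus $\supp(x)$ is covered by $c^2/\ve$ feasible selections, and $g(T)\le c^2\OPT/\ve$ always. Discarding infeasible outcomes therefore costs at most $\ve\OPT$ in expectation. Lemma~\ref{value} completes the proof.
\end{proof}

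\begin{proof}[Proof of Lemma~\ref{oracle}]
If $v=0$, return the empty configuration and $\pi=0$. Otherwise $v\ge\ve g(\Omega)/(4cn|\Omega|)$. Draw independent samples $A_1,\dots,A_N$ of $X$, and let $\tilde u(C)=\frac1N\sum_l[g(A_l\cup C)-g(A_l)]$. Each summand lies in $[0,g(\Omega)]$. By Hoeffding's inequality and a union bound over $2^{|\Omega|}$ sets, a polynomial $N$ ensures, with the required probability, that $|\tilde u(C)-u(C)|\le\ve v$ for all $C$.

Call an integer $t$ \emph{successful} if the single-facility algorithm with budget $t$ returns a set $C$ with $\tilde u(C)\ge(1+\ve)v$. Fail if $w(\Omega)$ is unsuccessful. Otherwise, use binary search to find a successful $t$ such that $t=0$ or $t-1$ is unsuccessful; this does not require success to be monotone in $t$. Return the corresponding $C$. It has $u(C)\ge v$.

Suppose $e$ owns $C'$ with $u(C')\ge\rho'v$. Then $\tilde u(C')\ge\rho(1+\ve)v$, so every budget that is at least $w(C')$ is successful. Hence the oracle succeeds, and $w(C)\le t\le w(C')$.

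Finally, let $z=\tilde u(C)-\ve v$. Then $v\le z\le u(C)\le z+2\ve v\le2z$, so $\pi=v/z$ has the stated properties.
\end{proof}

\appendix
\section{Proofs omitted from Section~\ref{prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{types}]
Let $J=\lceil\log_{1+\ve}(n/\ve)\rceil$ and $\lambda_j=\Gamma(1+\ve)^{-j}$, so that $\ve\Gamma/(2n)\le\lambda_J\le\ve\Gamma/n$. For $1\le j\le J$, bucket $j$ consists of the $o\in O$ with $\lambda_j<r_o\le\lambda_{j-1}$. The members of $O$ in no bucket have total $r$-value at most $\ve\Gamma$. For each member of $G$, guess its bucket $j$, and, if it has one, make it a pinned type of weight $\lambda_j$.

Let $m_j^*$ be the number of members of $O\setminus G$ in bucket $j$, and put $\Delta=\ve\Gamma/J$. Guess the integers $a_j=\lfloor m_j^*\lambda_j/\Delta\rfloor$. They sum to at most $J/\ve$, so there are at most $2^{J+J/\ve}$ possibilities, which is polynomial. Put $m_j=\lceil a_j\Delta/\lambda_j\rceil$, and abandon the branch if some $m_j>n$. For the correct guess, $m_j\le m_j^*$ and $m_j\lambda_j\ge m_j^*\lambda_j-\Delta$.

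For each $j$, list $m_j$ members of $O\setminus G$ from bucket $j$ in non-increasing order of size. Cut the list into $1/\ve$ consecutive groups of $\lfloor\ve m_j\rfloor$ members, followed by fewer than $1/\ve$ singletons. Discard the first group. Every other nonempty group, and every singleton, becomes the set $O_q$ of an unpinned type of weight $\lambda_j$. The counts are determined by the guesses, and (T3) holds.

For (T2), map the configurations taken for a group injectively to the members of the preceding group, and map a configuration taken for a singleton to that singleton. This is an injection into $O\setminus G$ that does not decrease sizes. Finally, (T1) holds because $\Gamma\le2r(O)$ and
\[
W\ge(1-\ve)\Bigl(\frac{r(O)-\ve\Gamma}{1+\ve}-\ve\Gamma\Bigr)\ge(1-6\ve)r(O).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{round}]
Choose an integer $\kappa\ge1$ with $\sum_{i\ge\kappa}e^{-\eta i}\le\xi$, and let $K=\kappa/\ve$. If $|O^*|\le K$, take $G=O=O^*$. Then safety gives $T\preceq O^*$ always.

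Otherwise, split the $K$ largest-size members of $O^*$ into $1/\ve$ blocks of $\kappa$ members. By submodularity, the quantities $g(O^*)-g(O^*\setminus D)$, over all blocks $D$, sum to at most $g(O^*)$. Choose a block $D$ for which this quantity is at most $\ve g(O^*)$. Let $O=O^*\setminus D$, and let $G$ be the union of the other blocks.

Let $F_\theta$ consist of the configurations in $\supp(x)$ that have an unpinned owner and size at least $\theta$. These sets are nested, and $x(F_\theta)\le N_\theta(O\setminus G)$. For each positive value $i$ taken by $N_\theta(O\setminus G)$, apply \eqref{tail} with $\mu=i+\kappa$ to the largest $F_\theta$ for which $N_\theta(O\setminus G)=i$. By a union bound, with probability at least $1-\xi$,
\[
|T\cap F_\theta|\le N_\theta(O\setminus G)+\kappa=N_\theta(O^*\setminus G)\qquad\text{whenever }N_\theta(O\setminus G)\ge1 .
\]
The equality holds because no member of $D$ is smaller than a member of $O\setminus G$. For all other $\theta$, the set $F_\theta$ is empty. So the part of $T$ with unpinned owners is $\preceq O^*\setminus G$. The part with pinned owners is $\preceq G$, since $T$ is a selection and $x$ is safe. Hence $T\preceq O^*$.
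\end{proof}

\end{document}
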